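# A short proof of the Banerjee–Garofalo vanishing-order bound for Baouendi–Grushin operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Garofalo proved that solutions of variable-coefficient Baouendi–Grushin equations with a potential of size $K$ vanish to order at most $C\sqrt K$. We derive their theorem from one inequality for weighted integrals of $u^2$, obtained by integrating by parts and discarding a square. The proof needs no frequency function, no Carleman estimate for the operator and no Caccioppoli inequality. It applies to all weak solutions, and all the geometric estimates it uses are proved here.

## 1. Introduction

### Setting and statement

Let $m\ge1$, $k\ge0$ and $\beta>0$. For $(z,t)\in\mathbb R^m\times\mathbb R^k$ put
$$
X=(X_1,\dots,X_{m+k})=(\nabla_z,\ |z|^\beta\nabla_t),\qquad Q=m+(\beta+1)k,
$$
$$
\rho=\big(|z|^{2\beta+2}+(\beta+1)^2|t|^2\big)^{\frac1{2\beta+2}},\qquad
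\sigma=(|z|/\rho)^\beta,\qquad \psi=\sigma^2,\qquad B_r=\{\rho<r\}.
$$

Let $A=(a_{ij})$ be a symmetric matrix function on $B_R$ with $\lambda I\le A\le\lambda^{-1}I$. We assume hypothesis (H) of [BG]: the entries $b_{ij}=a_{ij}-\delta_{ij}$ satisfy
$$
|b_{ij}|\le\begin{cases}\Lambda\rho,& i,j\le m,\\ \Lambda\sigma|z|,&\text{otherwise},\end{cases}
\qquad
|X_lb_{ij}|\le\begin{cases}\Lambda,& i,j,l\le m,\\ \Lambda\sigma,&\text{otherwise}.\end{cases}
\tag{H}
$$
Define
$$
\mu=\langle AX\rho,X\rho\rangle,\qquad F=\frac\rho\mu\,(AX\rho)\cdot X .
$$
The potential satisfies
$$
|V|\le K\psi,\qquad |FV|\le K\psi,\qquad K\ge1. \tag{V}
$$
The derivatives in (H) and (V) are weak derivatives on $\{z\ne0\}$. A *weak solution* of $\sum X_i(a_{ij}X_ju)=Vu$ is a function with $u,Xu\in L^2_{\rm loc}(B_R)$ such that
$$
\int\big(\langle AXu,X\varphi\rangle+Vu\varphi\big)=0\qquad\text{for all }\varphi\in C_c^\infty(B_R). \tag{1}
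$$

**Theorem.** *Let $0<R\le10$, assume (H) and (V) in $B_R$, and let $u$ be a weak solution. Put $h(r)=\int_{B_r}u^2\psi$, and suppose that $h(R/3)>0$ and $h(R)<\infty$. Then, with $C=C(m,k,\beta,\lambda,\Lambda)$,*
$$
h(r)\ \ge\ h(R/3)\Big(\frac rR\Big)^{C\left(\sqrt K+\log\frac{h(R)}{h(R/3)}\right)},\qquad 0<r\le R/3. \tag{2}
$$
*In particular, if $|u|\le C_0$, then*
$$
\|u\|_{L^\infty(B_r)}\ge C_1\,(r/R)^{C_2\sqrt K},\qquad 0<r\le R/3, \tag{3}
$$
*where $C_1,C_2>0$ depend only on $m,k,\beta,\lambda,\Lambda,C_0$ and $h(R/3)$.*

Estimate (3), with $R=R_1$, is Theorem 1.1 of [BG]. That theorem also assumes $X_iX_ju\in L^2_{\rm loc}$, which we do not need. This assumption is a real restriction: when $m=k=1$, $\beta\le\frac12$, $A=I$ and $V=0$, it excludes the solution $u=t$.

### Previous proofs

The square-root bound is due to Donnelly and Fefferman [DF] for Laplace eigenfunctions, and to Bakri [Ba] and Zhu [Zh] for Schrödinger equations. Strong unique continuation for Baouendi–Grushin operators was proved by Garofalo [G]. Garofalo and Vassilev [GV] extended it to variable coefficients and introduced the field $F$ in this setting.

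I know of two proofs of (3) for variable coefficients.

* Banerjee and Garofalo [BG] use the weighted frequency function of Kukavica [Ku] and Zhu. They import a Rellich identity and a list of estimates on $F$ from [GV]. They then compute the first variations of a height and an energy, prove a monotonicity theorem, integrate it over two intervals, and remove the weights to obtain a three-ball inequality.
* Banerjee and Manna [BM], building on [BGM], prove an $L^2$ Carleman estimate under a somewhat stronger form of (H). Besides the estimates of [GV], they need a third-derivative estimate for $\rho$, whose proof occupies an appendix.

### What is new

The contribution of this paper is the proof, which rests on two observations.

First, write $D=\rho\,\frac{d}{d\rho}$. For every smooth radial weight $w$ supported in an annulus, a solution satisfies
$$
\int\big(wD^2w-(Dw)^2\big)\mu u^2\ \le\ \text{error terms containing no derivative of }u
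$$
(Proposition 3). The expression in parentheses is $w^2D^2\log w$. So $wu$ cannot concentrate where $\log w$ is sufficiently convex in $\log\rho$, and one choice of $w$ proves the theorem.

Second, the estimates needed for $F$ follow from a single formula for the difference between $F$ and the generator of dilations (Lemma 1).

Sections 2–5 contain the argument. Section 6 justifies the Rellich identity across $\{z=0\}$, a step that [BG] leaves to "standard approximation arguments". Beyond basic facts on Sobolev spaces, the only result quoted is interior $H^2$ regularity for uniformly elliptic equations.

Several ingredients are borrowed. Rellich's identity with a multiple of $F$ is used in [GV, BG, BM]. Integrating the potential term by parts to obtain $\sqrt K$ follows [Ba, Zh]. We complete a square as in the usual proof of Hardy's inequality. The convexified power weight and the choice of its exponent in Section 5 are standard devices of the Carleman method.

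### Conventions

Composing with the dilation $(z,t)\mapsto(Rz,R^{\beta+1}t)$ preserves the hypotheses, with $10\Lambda$ and $100K$ in place of $\Lambda$ and $K$. We may therefore take $R=1$.

Integrals are over $B_1$ unless limits are shown. Pointwise statements hold almost everywhere in $\Omega=B_1\setminus\{z=0\}$, where $A$ and $F$ are locally Lipschitz. The constants $C$, and those implicit in $O(\cdot)$, depend only on $m,k,\beta,\lambda,\Lambda$.

## 2. The field $F$

Put
$$
T=(\beta+1)\,t\cdot\nabla_t,\qquad Z=z\cdot\nabla_z+T,\qquad S=F-T.
$$
The field $Z$ generates the dilations, and $\operatorname{div}Z=Q$, $[X_i,Z]=X_i$, $Z\psi=0$.

**Lemma 1.** *For every function $v$,*
$$
|Tv|\le\frac\rho\sigma|Xv|,\qquad |Sv|\le C|z||Xv|,\qquad |TA|+|FA|\le C\rho, \tag{4}
$$
$$
\operatorname{div}F=Q+O(\rho),\qquad [X_i,F]v=X_iv+O(\rho)|Xv|, \tag{5}
$$
$$
\operatorname{div}(\mu F)=(Q+O(\rho))\mu,\qquad \operatorname{div}(VF)=O(K)\mu. \tag{6}
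$$

*Proof.* Let $y=(|z|^\beta z,(\beta+1)t)$ and $\nu=y/|y|$. Since $|y|=\rho^{\beta+1}$ and $|Xy|\le C|z|^\beta$, we have
$$
X\rho=\sigma\nu,\qquad Z=\frac\rho\sigma\,\nu\cdot X,\qquad |X\nu|\le\frac{C\sigma}\rho,\qquad |\nu_j|\le\frac{\sigma|z|}\rho\quad(j\le m).
$$
Let $b=(A-I)\nu$. Splitting the sum $b_i=\sum_jb_{ij}\nu_j$ into $j\le m$ and $j>m$, we read off from (H) that
$$
|b|\le C\sigma|z|,\qquad |Xb|\le C\sigma.
$$
Hence $a=\langle A\nu,\nu\rangle=1+\langle b,\nu\rangle$ satisfies $|Xa|\le C\sigma$. Also $\lambda\le a\le\lambda^{-1}$, $\mu=a\psi$ and $F=\frac{\rho}{\sigma a}(A\nu)\cdot X$. Therefore
$$
F=Z+c\cdot X,\qquad c=\frac\rho\sigma\,\frac{b-\langle b,\nu\rangle\nu}{a}.
$$
Since $|X\log\rho|+|X\log\sigma|\le C/|z|$, the product rule gives
$$
|c|\le C\rho|z|,\qquad |Xc|\le C\rho. \tag{7}
$$

Now $|Tv|\le\rho^{\beta+1}|\nabla_tv|$ and $S=z\cdot\nabla_z+c\cdot X$, while (H) gives $|\nabla_tA|\le C\rho^{-\beta}$ and $|XA|\le C$. This proves (4).

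Next,
$$
\operatorname{div}(c\cdot X)=\sum_jX_jc_j,\qquad [X_i,c\cdot X]=(X_ic)\cdot X+\sum_jc_j[X_i,X_j],
$$
and $|[X_i,X_j]v|\le\beta|Xv|/|z|$. So (5) follows from (7).

Finally, $|F\psi|=|c\cdot X\psi|\le C\rho\psi$ and $|Fa|\le C(\rho/\sigma)|Xa|\le C\rho$. Thus $F\mu=O(\rho)\mu$, and (6) follows from (5) and (V). ∎

## 3. Three integrations by parts

Put $E=\langle AXu,Xu\rangle$. For a vector field $G$, define
$$
\mathcal R(G)=E\operatorname{div}G+\langle(GA)Xu,Xu\rangle-2\langle AXu,[X,G]u\rangle,
$$
where $[X,G]u$ has components $[X_i,G]u$. This expression is additive in $G$, and for a scalar function $\theta$,
$$
\mathcal R(\theta G)=\theta\,\mathcal R(G)+E\,G\theta-2\langle AXu,X\theta\rangle\,Gu. \tag{8}
$$
By (4) and (5),
$$
\mathcal R(F)=(Q-2+O(\rho))E. \tag{9}
$$

A *profile* is a smooth function $f$ on $[0,1]$ that is constant near $0$ and vanishes near $1$. We also write $f$ for $f(\rho)$. By the definition of $F$,
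$$
Ff=Df=\rho f',\qquad \langle AXu,Xf\rangle=\frac{f'}\rho\,\mu\,Fu. \tag{10}
$$

Let $\mathcal H$ be the space of functions $\varphi$ with compact support in $B_1$ and $\varphi,X\varphi\in L^2$. Equation (1) holds for all $\varphi\in\mathcal H$. Indeed, it holds for compactly supported $H^1$ functions, and mollification in $t$ commutes with $X$ and maps $\mathcal H$ into $H^1$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$.

**Lemma 2.** *For every profile $f$, and for $W=\mu$ or $W=V$,*
$$
\int f\,(E+Vu^2)=-\int\frac{f'}\rho\,\mu\,uFu, \tag{11}
$$
$$
2\int fW\,uFu=-\int\big(W\,Df+f\operatorname{div}(WF)\big)u^2, \tag{12}
$$
$$
\int\mathcal R(fF)=2\int fV\,uFu. \tag{13}
$$

*Proof.* All integrals converge, because $\sigma|Fu|\le C|Xu|$. For (11), take $\varphi=fu$ in (1).

For (12), pair $\operatorname{div}(WF)\in L^\infty(\Omega)$ with $\eta(|z|/\varepsilon)fu^2$, a $W^{1,1}$ function with compact support in $\Omega$, and let $\varepsilon\to0$. The cutoff contributes nothing in the limit: $F\eta(|z|/\varepsilon)=S\eta(|z|/\varepsilon)$ is uniformly bounded by (4) and tends to zero pointwise.

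Identity (13) is Rellich's identity. It comes from integrating the product rule
$$
\operatorname{div}(EG)=\mathcal R(G)+2\langle AXu,X(Gu)\rangle \tag{14}
$$
with $G=fF$, and using (1) with $\varphi=Gu$. Section 6 justifies this for weak solutions. ∎

## 4. The weight inequality

**Proposition 3.** *There is $C_*=C_*(m,k,\beta,\lambda,\Lambda)$ with the following property. If $w\in C_c^\infty(0,1)$ and $f(\rho)=\int_\rho^1 s\,w(s)^2\,ds$, then*
$$
\int P\,\mu u^2\le0,\qquad\text{where}\quad
P=wD^2w-(Dw)^2-C_*\big(\rho w^2+\rho|wDw|+Kf\big). \tag{15}
$$

*Proof.* The function $f$ is a nonnegative profile with $f'=-\rho w^2$. Expand the left side of (13) by (8)–(10), and the right side by (12) and (6). Since $V=O(K)\mu$, we get
$$
2\int\mu w^2(Fu)^2+\int\big(Df+(Q-2)f\big)(E+Vu^2)\le L\int\rho fE+CK\int f\mu u^2,
$$
with $L=L(m,k,\beta,\lambda,\Lambda)\ge0$. The profile $\tilde f(\rho)=\int_\rho^1s^2w(s)^2\,ds$ satisfies $\rho f\le\tilde f\le f$. So, with $g=Df+(Q-2)f-L\tilde f$,
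$$
2\int\mu w^2(Fu)^2+\int g\,(E+Vu^2)\le CK\int f\mu u^2. \tag{16}
$$
Differentiation gives
$$
-\frac{g'}\rho=2wp,\qquad\text{where}\quad p=Dw+\tfrac12(Q-L\rho)w.
$$
By (11), the left side of (16) equals
$$
2\int\mu\big(w^2(Fu)^2+wp\,uFu\big)
=2\int\mu\,(wFu+pu)^2-2\int\mu\,wp\,uFu-2\int\mu p^2u^2 .
$$
Discard the square, and apply (12) and (6) with the profile $wp$. This gives
$$
\int\Big[D(wp)+(Q+O(\rho))wp-2p^2\Big]\mu u^2\le CK\int f\mu u^2.
$$
Since $2p^2=2pDw+(Q-L\rho)wp$, the bracket equals
$$
wDp-pDw+O(\rho)|wp|=wD^2w-(Dw)^2+O(\rho)\big(w^2+|wDw|\big).
$$
This proves (15). ∎

## 5. Proof of the theorem

Let $M=3C_*+1$, and put
$$
\kappa(\rho)=e^{M(1-\rho)},\qquad \phi(\rho)=\int_\rho^1\kappa(s)\,\frac{ds}s .
$$
Then $D\phi=-\kappa$ and $D^2\phi=M\rho\kappa$. Since $1\le\kappa\le e^M$,
$$
\log\frac s\rho\le\phi(\rho)-\phi(s)\le e^M\log\frac s\rho\qquad(0<\rho\le s\le1). \tag{17}
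$$
Fix $0<r\le\frac13$. Choose $\chi\in C_c^\infty(r/2,1)$ with $0\le\chi\le1$, $\chi=1$ on $[r,\frac12]$, and $|D\chi|+|D^2\chi|\le C$. We apply Proposition 3 to
$$
w=\chi e^{\tau\phi},\qquad \tau\ge2\sqrt K .
$$
By (17),
$$
Kf(\rho)\le Ke^{2\tau\phi(\rho)}\int_\rho^\infty s\Big(\frac\rho s\Big)^{2\tau}ds
=\frac{K\rho^2}{2\tau-2}\,e^{2\tau\phi(\rho)}\le\tau\rho\,e^{2\tau\phi(\rho)}.
$$
This is the step that produces $\sqrt K$. Moreover,
$$
wD^2w-(Dw)^2=e^{2\tau\phi}\big(M\tau\rho\kappa\chi^2+\chi D^2\chi-(D\chi)^2\big),
$$
$$
\rho w^2+\rho|wDw|\le e^{2\tau\phi}\big(2\tau\rho\kappa+|D\chi|\big).
$$
Hence
$$
P\ge\tau\rho\,e^{2\tau\phi}\ \text{ on }[r,\tfrac12],\qquad P\ge-C\tau e^{2\tau\phi}\ \text{ on }(0,1).
$$
The function $P$ is constant on $(0,r/2]$, and both $\phi$ and $\rho e^{2\tau\phi}$ are decreasing. Split the integral in (15) at $\rho=r$ and $\rho=\frac12$, and use $\lambda\psi\le\mu\le\lambda^{-1}\psi$. We obtain
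$$
e^{2\tau\phi(1/3)}\big(h(\tfrac13)-h(r)\big)\le Ce^{2\tau\phi(r/2)}h(r)+Ce^{2\tau\phi(1/2)}h(1).
$$
By (17) and $(2/3)^2<1/2$, it follows that
$$
h(\tfrac13)\le C'r^{-2e^M\tau}h(r)+C'2^{-\tau}h(1),
$$
with $C'=C'(m,k,\beta,\lambda,\Lambda)\ge1$. Choose
$$
\tau=2\sqrt K+\log_2\frac{2C'h(1)}{h(1/3)}.
$$
The last term is then at most $\frac12h(\frac13)$, so
$$
h(r)\ge(2C')^{-1}\,r^{2e^M\tau}\,h(\tfrac13).
$$
Since $r\le\frac13$ and $K\ge1$, the constants can be absorbed into the exponent. This proves (2).

To deduce (3), return to general $R\le10$ and put $C_1=(h(R/3)/|B_{10}|)^{1/2}$. Then
$$
h(r)\le|B_{10}|\,\|u\|_{L^\infty(B_r)}^2,\qquad 1\le\frac{h(R)}{h(R/3)}\le\frac{C_0^2}{C_1^2}.
$$
So (2) gives (3) with $C_2=C\big(\frac12+\log(C_0/C_1)\big)$. ∎

## 6. Justification of the Rellich identity (13)

We use the following classical fact [GT, Theorem 8.8]: an $H^1$ solution of a uniformly elliptic divergence-form equation with Lipschitz coefficients and an $L^2$ right-hand side lies in $H^2_{\rm loc}$. It gives $u\in H^2_{\rm loc}(\Omega)$. Thus (14) holds in $\Omega$ for every locally Lipschitz field $G$.

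In this section, constants in $\lesssim$ may depend on $u$, $K$ and the fixed profiles, but not on the small parameters $s$ and $\varepsilon$.

**Step 1: $\zeta(\rho)\,\partial_{t_j}u\in\mathcal H$ for every $\zeta\in C_c^\infty(0,1)$.**

We use Nirenberg's difference quotients. Write $q^s(z,t)=q(z,t+se_j)$ and $\partial^sq=(q^s-q)/s$, with $s$ small. The operator $\partial^s$ commutes with $X$. For $q\in\mathcal H$,
$$
\big\||z|^\beta\partial^{s}q\big\|_2\le\|Xq\|_2,\qquad \|q\|_2\le2\|Xq\|_2, \tag{18}
$$
the second bound being Poincaré's inequality in $z_1$.

Put $v=\zeta\,\partial^su$ and take $\varphi=-\partial^{-s}(\zeta v)$ in (1). This gives
$$
\int\langle AXv,Xv\rangle=\int(\partial^su)^2\langle AX\zeta,X\zeta\rangle-\int\big\langle(\partial^sA)(Xu)^s,X(\zeta v)\big\rangle+\int Vu\,\partial^{-s}(\zeta v).
$$
Near the support of $\zeta(\rho)$, the function $\rho$ is bounded below. So there $|\partial^sA|\lesssim1$ and $|X\zeta|+|V|\lesssim|z|^\beta$. Applying (18) to $v$, to $\zeta v$ and to a cutoff of $u$, we get
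$$
\|Xv\|_2^2\lesssim1+\|X(\zeta v)\|_2\lesssim1+\|Xv\|_2 .
$$
Hence $v$ and $Xv$ stay bounded in $L^2$ as $s\to0$. Passing to a weak limit proves the claim.

**Step 2: the identity for truncated fields.**

Let $\theta_1=f\,\eta(\rho/\varepsilon)$ and $\theta_2=f\,\eta(|z|/\varepsilon)$. Then $|X\theta_1|\lesssim\sigma/\rho$ and $|X\theta_2|\lesssim1/|z|$.

We have $\mathcal R(T)=O(E)$, because $\operatorname{div}T$ is constant, $TA=O(\rho)$, and each $[X_i,T]$ is $0$ or $(\beta+1)X_i$. By (9), also $\mathcal R(S)=O(E)$. So (4), (8) and (V) give, for both $G=\theta_1T$ and $G=\theta_2S$,
$$
|\mathcal R(G)|\lesssim E,\qquad |Vu\,Gu|\lesssim|u||Xu|. \tag{19}
$$

For both fields, $Gu\in\mathcal H$ and $\int\operatorname{div}(EG)=0$:

* The field $\theta_2S$ is Lipschitz with compact support in $\Omega$, so both facts follow from $u\in H^2_{\rm loc}(\Omega)$.
* For $G=\theta_1T$, Step 1 gives $Gu\in\mathcal H$. Then $\operatorname{div}(EG)$ is integrable by (14) and (19). It is a divergence in $t$ alone, so its integral vanishes on almost every slice $z=\text{const}$.

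Integrating (14) and using (1), we obtain
$$
\int\mathcal R(G_\varepsilon)=2\int Vu\,G_\varepsilon u,\qquad G_\varepsilon=\theta_1T+\theta_2S.
$$
Near each point of $\Omega$, we have $G_\varepsilon=fF$ for all small $\varepsilon$. The integrands vanish outside the support of $f$ and are dominated by (19). Letting $\varepsilon\to0$ gives (13). ∎
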